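\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\bq}{\begin{equation}}
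\newcommand{\eq}{\end{equation}}

\title[The pressureless Euler--Riesz equations without damping]{The pressureless Euler--Riesz equations without damping: global regularity, scattering, and singularity formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the repulsive pressureless Euler--Riesz equations in $\R^d$, $d\ge2$, with a constant background state and no damping. For every Riesz exponent $d-2<\alpha<d$, we prove that irrotational perturbations which are small in an unweighted Sobolev space generate global classical solutions, and that these solutions scatter to linear waves. The data need not be localized in space, even in two dimensions. For $d-2<\alpha<d-\frac43$ we also show that smallness is necessary: with or without damping, a constant density and a large irrotational Schwartz velocity can lead to blow-up of the velocity gradient and of the density in finite time.
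\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time dynamics of the repulsive pressureless Euler--Riesz equations in $\R^d$, $d\ge2$:
\bq\label{ER}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\R^d,\quad t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\gamma\rho u-\rho\nabla\Lambda^{\alpha-d}(\rho-1),
\end{aligned}
\eq
with initial data $(\rho_0,u_0)$. The unknowns are the density $\rho$ and the velocity $u$. We write $\Lambda=(-\Delta)^{1/2}$, the exponent satisfies $d-2<\alpha<d$, and $\gamma\ge0$ is a friction coefficient. Our main interest is the case $\gamma=0$.

It is the undamped model that comes from Newton's law. Without the background, it is derived in the appendix of \cite{Ser} as a mean-field limit of particles interacting through the potential $|x|^{-\alpha}$. For $d=2$ and $\alpha=1$, the system \eqref{ER} is the cold version of the hydrodynamic model of an electron layer \cite{Fet}. Local well-posedness is due to Choi and Jeong \cite{CJe}.

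Global classical solutions near the constant state have so far been obtained with the help of a second mechanism. Choi and Jung \cite{CJ} constructed them for $\gamma>0$, and Chi, Shou, and Xu \cite{CSX} extended that theory to critical Besov spaces. For $\gamma=0$, Choi, Jung, and Lee \cite{CJL2} treated irrotational flows \emph{with pressure} in $\R^3$. Their data are small in a high Sobolev norm and in an $L^r$-based norm with $r<\frac65$. In the absence of both damping and pressure, the only global result we know concerns expanding flows with small density, zero background, and unbounded velocity \cite{CJL1}; see also \cite{DD}. The Coulomb case $\alpha=d-2$ suggests that a second mechanism might be indispensable. There, small irrotational flows with pressure are global \cite{Guo,IP,LW}, whereas without pressure arbitrarily small radial perturbations blow up when $d=2,3$ \cite{Roz}.

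Our purpose is to show that the Riesz force alone stabilizes the constant state. As in \cite{CJ}, we set $h=\rho-1$ and write
\bq\label{ER2}
\begin{aligned}
&\pa_th+\nabla\cdot(hu)+\nabla\cdot u=0,\\
&\pa_tu+u\cdot\nabla u=-\gamma u-\nabla\Lambda^{-2\sigma}h,
\end{aligned}
\qquad (h,u)|_{t=0}=(h_0,u_0),
\eq
where
\[
\sigma:=\frac{d-\alpha}2\in(0,1),\qquad a:=1-\sigma\in(0,1).
\]
We work in the solution space of \cite{CJ}, whose norm is
\[
\|(h,u)\|_{X^m}^2:=\|h\|_{H^m}^2+\|u\|_{H^{m+\sigma}}^2+\|h\|_{\dot H^{-\sigma}}^2.
\]
We also put
\[
\vartheta:=\max\Big\{0,\frac{3a-d}{2\sigma}\Big\}.
\]
This number vanishes unless $d=2$ and $\alpha>\frac43$. Our first result is the following.

\begin{theorem}\label{thm1}
Let $d\ge2$, $d-2<\alpha<d$, and $\gamma=0$, and let $m\ge\frac d2+3+\vartheta$ be an integer. There are constants $\e_1,C>0$, depending only on $d,\alpha,m$, with the following property. If $(h_0,u_0)\in X^m$ satisfies
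\[
\operatorname{curl}u_0=0\quad\mbox{and}\quad \e:=\|(h_0,u_0)\|_{X^m}<\e_1,
\]
then \eqref{ER2} has a unique solution $(h,u)\in\cC(\R_+;X^m)$, and $\rho\ge\frac12$. Moreover:
\begin{enumerate}
\item[(i)] If $d\ge3$, then $\|(h,u)(t)\|_{X^m}\le C\e$ for all $t\ge0$.
\item[(ii)] If $d=2$, then for all $t\ge0$ and $m-1\le m'<m-C\e^2$,
\[
\|(h,u)(t)\|_{X^m}\le C\e(1+t)^{C\e^2},\qquad \|(h,u)(t)\|_{X^{m'}}\le C(m-m')^{-1/2}\e .
\]
\end{enumerate}
\end{theorem}

For irrotational flows, \eqref{ER2} is a quadratic quasilinear equation with dispersion relation $|\xi|^a$. Since the data are not localized, no pointwise decay rate is available, and we rely on Strichartz estimates. At best these give square integrability in time. The quadratic terms must therefore be removed both from the equation and from the energy inequality. There are three difficulties.

The first is the loss of derivatives in the normal form transformation \cite{Sha}. We use the modified energy method \cite{HITW}. The Hamiltonian structure gives an explicit cubic correction to the energy, and one more quartic correction cancels the remaining top-order terms. The result is a quartic energy inequality in which two factors are measured in $L^q$, with a constant independent of $q$.

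The second occurs in the plane, where linear waves decay like $t^{-1}$. This just fails to give an $L^2_tL^\infty_x$ bound. Nearby $L^p_tL^q_x$ bounds do hold, with constants of size $\sqrt q$, and this is exactly the growth that the argument of Yudovich \cite{Yud} tolerates. We apply that argument to the energy at frequency $K$ with $q\approx\log K$. It shows that this energy grows at most by a factor $K^{C\e^2}$ over the whole time axis.

The third is that the normal form is singular like $\mu^{-a}$ at a low frequency $\mu$, while the Strichartz estimates gain at most $\mu^{(d-a)/2}$. This is not enough when $d=2$ and $\alpha\ge\frac43$. We remove the lowest frequencies one dyadic scale at a time, in decreasing order, in the spirit of the gauge construction for wave maps in \cite{Tao}. Each singular factor is then compensated by two low-frequency gains.

\begin{remark}
Ifrim and Tataru conjectured that cubic quasilinear dispersive flows in two or more dimensions scatter for small non-localized data, and they proved this for Schr\"odinger flows \cite{IT}. Three-dimensional gravity water waves have the same dispersion relation as our case $d=2$, $\alpha=1$. For those equations with unweighted data, Zheng \cite{Zhe} proved almost global existence by combining quartic energy estimates with Strichartz estimates, and Ifrim, Pineau, and Tataru \cite{IPT} very recently obtained global solutions at low regularity. These works are the closest to ours in method and type of result. They concern different equations, and we use none of their theorems.
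\end{remark}

Our second result describes the large-time behavior.

\begin{theorem}\label{thm2}
Let $(h,u)$ be a solution given by Theorem \ref{thm1}. Let $m'=m$ if $d\ge3$, and let $m'$ be as in Theorem \ref{thm1} (ii) if $d=2$. Then there is an irrotational solution $(h_+,u_+)\in\cC(\R_+;X^{m'})$ of
\[
\pa_th_++\nabla\cdot u_+=0,\qquad \pa_tu_++\nabla\Lambda^{-2\sigma}h_+=0
\]
such that
\[
\|(h-h_+,u-u_+)(t)\|_{X^{m'}}+\|(h,u)(t)\|_{W^{1,\infty}}\to0\quad\mbox{as }t\to\infty .
\]
\end{theorem}

It is natural to ask whether smallness is needed, here or in \cite{CJ}. The blow-up results of \cite{CJe} require a pressure term, and we are not aware of any for the repulsive pressureless system with $d-2<\alpha<d$. Our third result answers the question in part of this range.

\begin{theorem}\label{thm3}
Let $d\ge2$, $d-2<\alpha<d-\frac43$, and $\gamma\ge0$. There is an anisotropic Gaussian $\psi$ such that, for all sufficiently large $M_0$, the solution of \eqref{ER2} with $(h_0,u_0)=(0,M_0\nabla\psi)$ has a finite maximal existence time $T_*$. It satisfies
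\[
\|\nabla u(t)\|_{L^\infty}\approx\frac1{T_*-t}\quad\mbox{and}\quad \lim_{t\to T_*}\|\rho(t)\|_{L^\infty}=\infty .
\]
\end{theorem}

To prove this we estimate all derivatives along characteristics, as in Hur's work on wave breaking \cite{Hur}. A one-sided bound on the third derivatives of $u$ lets us follow a radius of analyticity of order almost $(T_*-t)^{3/2}$.

\begin{remark}
The restriction on $\alpha$ in Theorem \ref{thm3} means $a<\frac13$. Heuristically, a Burgers singularity has density $\tau^{-1}$ and width $\tau^{3/2}$, where $\tau=T_*-t$. The gradient of the force then has size $\tau^{-1-3a}$, which is negligible against $|\nabla u|^2\approx\tau^{-2}$ exactly when $a<\frac13$. We do not decide whether large solutions blow up for $a\ge\frac13$. Nor do we treat undamped flows with vorticity, the case $d=1$, or the torus.
\end{remark}

In what follows, $f\ls g$ means $f\le Cg$, and $f\approx g$ means $f\ls g\ls f$. Unless stated otherwise, constants depend only on $d,\alpha,m$. We write $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and $L^pL^q=L^p_tL^q_x$. The exponents $p$ and $q$ are always related by
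\[
\frac1p+\frac1q=\frac12,\qquad 4\le q\le\infty .
\]

Section \ref{sec2} collects multiplier and Strichartz estimates. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4}, and \ref{sec5}, respectively. A technical lemma is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

The letters $\la,\mu,\nu,K$ denote numbers in $2^{\mathbb Z}$. Fix a smooth radial function $0\le\chi\le1$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Set $f_{\le\la}=\chi(D/\la)f$ and $f_\la=P_\la f=f_{\le\la}-f_{\le\la/2}$. A function \emph{has frequency} $\la$ if its spectrum lies in $\{|\xi|\approx\la\}$.

For a symbol $\fm$ defined on triples of nonzero frequencies with sum zero, let
\[
\cT_\fm(f_1,f_2,f_3):=\int_{\xi_1+\xi_2+\xi_3=0}\fm(\xi_1,\xi_2,\xi_3)\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3),
\]
normalized so that $\cT_1=\int f_1f_2f_3\,dx$. By duality, $\fm$ also defines a bilinear operator of $(f_2,f_3)$ with output frequency $-\xi_1$. In the region
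\bq\label{reg}
|\xi_3|\ls|\xi_1|\approx|\xi_2|
\eq
we regard $\fm$ as a function of $(\xi_1,\xi_3)$, and we write $\fm=\cO(M)$ if
\[
|\pa_{\xi_1}^j\pa_{\xi_3}^k\fm|\le C_{j,k}M|\xi_1|^{-|j|}|\xi_3|^{-|k|}\quad\mbox{for all multi-indices }j,k.
\]
Here $M=M(|\xi_1|,|\xi_2|,|\xi_3|)$ changes by a bounded factor when an argument is doubled. The same convention is used in the two regions obtained by permuting the indices. These bounds multiply under products of symbols. If $\ell$ is a function with $|\pa^j\ell(\xi)|\ls M(|\xi|)|\xi|^{-|j|}$, then the mean value theorem gives, in \eqref{reg},
\bq\label{mvt}
\ell(\xi_1)-\ell(-\xi_2)=\cO\big(M(|\xi_1|)|\xi_3|/|\xi_1|\big).
\eq

\begin{lemma}\label{mult}
Let $\fm=\cO(M)$, $r_j\in[1,\infty]$, and $\sum_j1/r_j=1$.
\begin{enumerate}
\item[(i)] If each $f_j$ has frequency $\la_j$, then
$|\cT_\fm(f_1,f_2,f_3)|\le CM(\la_1,\la_2,\la_3)\prod_j\|f_j\|_{L^{r_j}}$,
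where $C$ is independent of the exponents.
\item[(ii)] Suppose that $f_1,f_2$ have frequency $\la$, that $M\le \bar M$ whenever $|\xi_1|\approx|\xi_2|\approx\la$, and that $1<r_3<\infty$. Then
$|\cT_\fm(f_1,f_2,f_3)|\le C(r_3)\bar M\prod_j\|f_j\|_{L^{r_j}}$ for every $f_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $\la_3$ is the smallest frequency. Localize $\fm$ smoothly to the three annuli. After rescaling $\xi_1$ by $\la_1$ and $\xi_3$ by $\la_3$, we see that its inverse Fourier transform in $(\xi_1,\xi_3)$ has $L^1$ norm $\ls M$. The form is thus a superposition of integrals of products of translates, and H\"older's inequality applies. For (ii), localize only $\xi_1$ and $\xi_2$, and invert the Fourier transform only in $\xi_1$. This gives a superposition, integrable after rescaling, in which $f_1$ is translated and a Mikhlin multiplier acts on $f_3$.
\end{proof}

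For $\iota=(\iota_1,\iota_2,\iota_3)\in\{\pm\}^3$, we define the phase $\Phi_\iota:=\sum_j\iota_j|\xi_j|^a$.

\begin{lemma}\label{phase}
We have $1/\Phi_\iota=\cO\big((\min_j|\xi_j|)^{-a}\big)$. If $\iota_1=\iota_2$, then $1/\Phi_\iota=\cO(|\xi_1|^{-a})$ in the region \eqref{reg}.
\end{lemma}

\begin{proof}
Let $x\le y\le z\le x+y$ be the three lengths. Since $y^a-(x+y)^a$ increases with $y$, we have $x^a+y^a-z^a\ge(2-2^a)x^a$. Up to an overall sign, every other combination is at least $x^a$. Hence $|\Phi_\iota|\gtrsim x^a$. Now work in \eqref{reg}. If $\iota_1=-\iota_2$, then $\Phi_\iota=\cO(|\xi_3|^a)$ by \eqref{mvt}. If $\iota_1=\iota_2$, then $\Phi_\iota=\cO(|\xi_1|^a)$ and $|\Phi_\iota|\gtrsim|\xi_1|^a$. In both cases the lower bound matches the symbol bound, and the claim follows from the quotient rule.
\end{proof}

We finally record the Strichartz estimates, keeping track of the constant. Put
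\[
\kappa_q:=\sqrt q\quad\mbox{if }d=2,\qquad \kappa_q:=1\quad\mbox{if }d\ge3.
\]
In any statement involving $\kappa_q$, the value $q=\infty$ is allowed only when $d\ge3$.

\begin{lemma}\label{stri}
With a constant independent of $q$ and $\la$,
\[
\|e^{\pm it\Lambda^a}f\|_{L^pL^q}\ls\kappa_q\la^{(d-a)/p}\|f\|_{L^2}\quad\mbox{if $f$ has frequency }\la .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\la=1$. The Hessian of $|\xi|^a$ is nondegenerate. Stationary phase and interpolation therefore bound the localized propagator from $L^{q'}$ to $L^q$ by $C\jb{t}^{-d/p}$. By the $TT^*$ argument, it suffices to show that convolution with $\jb{t}^{-d/p}$ maps $L^{p'}(\R)$ to $L^p(\R)$ with norm $\ls\kappa_q^2$. For $d\ge3$ this is Young's inequality, since $\jb{t}^{-d/2}\in L^1(\R)$. For $d=2$, convolution with $|t|^{-2/p}$ has norm $\pi^{2/p-1/2}\Gamma(1/q)/\Gamma(1-1/p)\ls q$, by the sharp Hardy--Littlewood--Sobolev inequality \cite{Lie}.
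\end{proof}

\section{Global well-posedness for the undamped pressureless Euler--Riesz system}\label{sec3}

\subsection{Local well-posedness}

We use the following form of \cite[Theorem 3.1]{CJe}. The damping term plays no role in its proof; see also \cite[Theorem 3.1]{CJ}.

\begin{theorem}\label{local}
Let $\gamma\ge0$, let $m>\frac d2+2$ be an integer, and let $(h_0,u_0)\in X^m$ with $\inf h_0>-1$. Then \eqref{ER2} has a unique solution in $L^\infty(0,T_0;X^m)$ with $\inf h>-1$. The time $T_0>0$ depends on the data only through $\|(h_0,u_0)\|_{X^m}$ and $\inf(1+h_0)$.
\end{theorem}

The norm used in \cite{CJe} allows a constant background but does not include $\|h\|_{\dot H^{-\sigma}}$. This norm and the lower bound on $\rho$ are propagated directly by the continuity equation. The vorticity solves a homogeneous linear transport equation, so irrotational data give irrotational solutions.

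From now until the end of Section \ref{sec4}, we take $\gamma=0$ and $s:=m+\sigma$. For an irrotational solution we define real functions $n,v$ and a vector $U=(U^+,U^-)$ by
\[
h=\Lambda^\sigma n,\qquad u=\nabla\Lambda^{-1}v,\qquad U^\pm=n\pm iv .
\]
Then $\|(h,u)\|_{X^{m'}}\approx\|U\|_{H^{m'+\sigma}}$ for $m'\ge0$, and \eqref{ER2} becomes
\bq\label{eqU}
(\pa_t\pm i\Lambda^a)U^\pm=\cN^\pm:=-\Lambda^{-\sigma}\nabla\cdot(hu)\mp\frac i2\Lambda|u|^2 .
\eq
We abbreviate this as $LU=\cN=N(U,U)$, where $N$ is a symmetric bilinear operator on $\mathbb C^2$-valued functions. With $-\xi_1$ the output frequency, the symbols of $N$ are
\bq\label{symN}
\cO\big(|\xi_1|^a\max_j|\xi_j|^\sigma\big).
\eq
By \eqref{eqU}, a solution in $L^\infty(0,T;X^m)$ satisfies $U\in\cC([0,T];H^{s'})\cap\cC^1([0,T];H^{s'-1})$ for every $s'<s$. This regularity justifies all the computations below.

We shall also use the Hamiltonian form of \eqref{eqU}:
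\bq\label{ham}
\pa_tn=\Lambda^a\Big(v+\frac{\delta H_3}{\delta v}\Big),\qquad \pa_tv=-\Lambda^a\Big(n+\frac{\delta H_3}{\delta n}\Big),\qquad H_3:=\frac12\int_{\R^d} h|u|^2\,dx .
\eq
With $\omega_j=\xi_j/|\xi_j|$, we have $H_3=\sum_\iota\cT_{\fh_\iota}(U^{\iota_1},U^{\iota_2},U^{\iota_3})$, where
\bq\label{symH}
48\,\fh_\iota=\iota_2\iota_3|\xi_1|^\sigma\omega_2\cdot\omega_3+\iota_3\iota_1|\xi_2|^\sigma\omega_3\cdot\omega_1+\iota_1\iota_2|\xi_3|^\sigma\omega_1\cdot\omega_2 .
\eq

\subsection{A quartic energy inequality}

To measure the $H^s$ energy near a frequency $K\ge1$, we use the radial weight
\[
A(\xi)=A_K(\xi):=K^{-2}\jb{\xi}^{2s+2}\jb{\xi/K}^{-2s}.
\]
The function $A/\jb{\xi}^2$ is nondecreasing in $|\xi|$, and $|\pa^jA|\ls A|\xi|^{-|j|}$ uniformly in $K$. Furthermore,
\bq\label{weights}
A_K(K)\approx K^{2s},\qquad A_K(\xi)\le K^{2s}\jb{\xi}^2,\qquad \sum_{K\ge1}A_K(\xi)\approx\jb{\xi}^{2s}.
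\eq
We introduce the norms
\[
\|f\|_{Y_r}^2:=\sum_\la A(\la)\|f_\la\|_{L^r}^2,\qquad \|f\|_{Z^k_r}:=\sum_\la\jb{\la}^k\|f_\la\|_{L^r},\qquad Z_r:=Z_r^{1+\sigma},
\]
and the paraproduct $\Pi_wf:=\sum_\la w_{\le2^{-10}\la}f_\la$. Note that $\|(h,u)\|_{Z_r^1}\ls\|U\|_{Z_r}$ uniformly in $r$. The proof of the next lemma is given in Appendix \ref{app}.

\begin{lemma}\label{tech}
Let $\fm=\cO(A(\xi_1)\jb{\xi_3}^\sigma)$ be supported in \eqref{reg}. The following bounds hold uniformly in $K$ and in all Lebesgue exponents.
\begin{enumerate}
\item[(i)] If $\sum_j1/r_j=1$, then $|\cT_\fm(f_1,f_2,g)|\ls\|f_1\|_{Y_{r_1}}\|f_2\|_{Y_{r_2}}\|g\|_{Z^\sigma_{r_3}}$.
\item[(ii)] If $1/r=1/r_1+1/r_2\le1$, then $\|\Pi_wf\|_{Y_r}\ls\|w\|_{Z^0_{r_1}}\|f\|_{Y_{r_2}}$ and $\|\cN\|_{Z_r^\sigma}\ls\|U\|_{Z_{r_1}}\|U\|_{Z_{r_2}}$.
\item[(iii)] $\cN^\pm=-\Pi_u\cdot\nabla U^\pm+\Pi_h\Lambda^av+\cR^\pm$, where $\|\cR^\pm\|_{Y_2}\ls\|U\|_{Z_q}\|U\|_{Y_p}$.
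\item[(iv)] $\|[\Pi_u\cdot\nabla,\Pi_h]f\|_{Y_2}\ls\|u\|_{Z^1_q}\|h\|_{Z^1_\infty}\|f\|_{Y_p}$.
\item[(v)] Let $\ell(D)$ be $\pa_{x_j}$ or $\Lambda^a$. Then any two of the expressions
\[
\cT_\fm(\Pi_w\ell(D)f_1,f_2,g),\qquad \cT_\fm(f_1,\Pi_w\ell(-D)f_2,g),\qquad \cT_\fm(\Pi_wf_1,\ell(-D)f_2,g)
\]
differ by at most $C\|f_1\|_{Y_p}\|f_2\|_{Y_p}\|w\|_{Z^1_q}\|g\|_{Z_q}$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{energy}
For each $K\ge1$ there is a real functional $\cE_K$ with the following property. If $U$ solves \eqref{eqU} and $\|U\|_{Z_\infty}$ is sufficiently small, then $\cE_K\approx\|U\|_{Y_2}^2$ and
\bq\label{quartic}
\Big|\frac d{dt}\cE_K\Big|\le C\|U\|_{Z_q}^2\|U\|_{Y_p}^2\quad\mbox{for all }q\in[4,\infty].
\eq
The constants and the smallness condition are independent of $K$ and $q$.
\end{proposition}

\begin{proof}
We take $\cE_K=E_2+E_3+E_4$, where $E_2=\frac12\|A^{1/2}(D)U^+\|_{L^2}^2$ and the other two terms are defined below. The sign $\equiv$ denotes equality up to terms bounded by the right-hand side of \eqref{quartic}.

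\medskip
\noindent$\diamond$ (The cubic correction). By \eqref{ham}, $\frac d{dt}E_2$ is the derivative of $H_3$ with respect to $(n,v)$ in the direction $(-A\Lambda^av,A\Lambda^an)$. Hence
\[
\frac d{dt}E_2=i\sum_\iota\cT_{\Phi^A_\iota\fh_\iota}(U^{\iota_1},U^{\iota_2},U^{\iota_3}),\qquad \Phi_\iota^A:=\sum_j\iota_j|\xi_j|^aA(\xi_j).
\]
Let $\chi_3=\chi(\xi_3/|\xi_1|)\chi(\xi_3/|\xi_2|)$, and define $\chi_1,\chi_2$ by permuting the indices. Then $\chi_*:=3\chi_3/(\chi_1+\chi_2+\chi_3)=\cO(1)$ is supported in \eqref{reg}, and its symmetrization is $1$. We set
\[
E_3:=\sum_\iota\cT_{\fe_\iota}(U^{\iota_1},U^{\iota_2},U^{\iota_3}),\qquad \fe_\iota:=\chi_*\fh_\iota\Phi^A_\iota/\Phi_\iota .
\]
The symbols $\fe_\iota$ are real and even, satisfy $\fe_{-\iota}=\fe_\iota$, and are invariant under the exchange of $(\iota_1,\xi_1)$ and $(\iota_2,\xi_2)$. The linear part of \eqref{eqU} contributes exactly $-\frac d{dt}E_2$ to $\frac d{dt}E_3$.

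To estimate these symbols, let $|\xi_1|\approx\la$ and $|\xi_3|\approx\mu\ls\la$. If $\iota_1=-\iota_2$, then $\fh_\iota=\cO(\la^\sigma)$, and \eqref{mvt} gives $\Phi^A_\iota=\cO(A(\la)\la^{-\sigma}\mu+A(\mu)\mu^a)$. By Lemma \ref{phase} and the monotonicity of $A/\jb{\xi}^2$,
\[
\fe_\iota=\cO\big(A(\la)\mu^\sigma+A(\mu)\la^\sigma\big)=\cO\big(A(\la)\jb{\mu}^\sigma\big).
\]
If $\iota_1=\iota_2$, then \eqref{symH} and \eqref{mvt} give $48\fh_\iota=-|\xi_3|^\sigma+\cO(\mu\la^{-a})$ and $\Phi^A_\iota-A(\xi_1)\Phi_\iota=\cO(A(\la)\mu^a)$. Therefore
\bq\label{same}
\fe_\iota=-\tfrac1{48}\chi_*A(\xi_1)|\xi_3|^\sigma+\cO\big(A(\la)\mu\la^{-a}\big)\quad\mbox{if }\iota_1=\iota_2 .
\eq
In both cases Lemma \ref{tech} applies to $\fe_\iota$.

The derivative $\frac d{dt}(E_2+E_3)$ is obtained by inserting $\cN$ in one slot of $E_3$. The third slot contributes at most $C\|U\|_{Y_p}^2\|\cN\|_{Z^\sigma_{q/2}}$, which is admissible by Lemma \ref{tech} (ii). In the first two slots we use (iii). The terms with $\cR^\pm$ are admissible by (i), and the two transport terms cancel up to admissible errors by (v). Thus
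\[
\frac d{dt}(E_2+E_3)\equiv2\sum_\iota\cT_{\fe_\iota}(\Pi_h\Lambda^av,U^{\iota_2},U^{\iota_3})
=2\cT_\fb(\Pi_h\Lambda^av,n,n)-2\cT_\fc(\Pi_h\Lambda^av,v,v),
\]
where $\fb:=\sum_\iota\fe_\iota$ and $\fc:=\sum_\iota\iota_2\iota_3\fe_\iota$. The mixed terms vanish because $\fe_{-\iota}=\fe_\iota$.

Let a star denote the exchange of $\xi_1$ and $\xi_2$. Then $\fb^*=\fb$, and \eqref{same} shows that
\[
\fc+\fc^*=\sum_\iota(\iota_1+\iota_2)\iota_3\fe_\iota=4(\fe_{+++}-\fe_{++-})=\cO\big(A(\la)\mu\la^{-a}\big).
\]
The factor $\la^{-a}$ absorbs $\Lambda^a$. By Lemma \ref{tech} (v) and Lemma \ref{mult} (i), we get
\[
2\cT_\fc(\Pi_h\Lambda^av,v,v)\equiv\cT_{\fc+\fc^*}(\Pi_h\Lambda^av,v,v)\equiv0 .
\]
We have shown that
\bq\label{E23}
\frac d{dt}(E_2+E_3)\equiv2\cT_\fb(\Pi_h\Lambda^av,n,n).
\eq

\medskip
\noindent$\diamond$ (The quartic correction). Define $E_4:=\cT_\fb(\Pi_hv,v,n)$. By Lemma \ref{tech} (ii),
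\[
\|\pa_th\|_{Z^0_q}\ls\|\pa_tn\|_{Z^\sigma_q}\ls\|U\|_{Z_q}.
\]
In particular, the term where $\pa_t$ falls on the third slot of $E_4$ is admissible. For the other two slots we write
\[
\pa_tv=-\Pi_u\cdot\nabla v-\Lambda^an+\operatorname{Im}\cR^+,\qquad
\pa_t\Pi_hv=-\Pi_u\cdot\nabla\Pi_hv-\Pi_h\Lambda^an+\cR',
\]
where $\cR'=\Pi_{\pa_th}v+[\Pi_u\cdot\nabla,\Pi_h]v+\Pi_h\operatorname{Im}\cR^+$. Parts (ii)--(iv) of Lemma \ref{tech} give $\|\cR'\|_{Y_2}\ls\|U\|_{Z_q}\|U\|_{Y_p}$, and the transport terms cancel again by (v). Using (v) twice more, together with $\fb^*=\fb$, we find
\[
\frac d{dt}E_4\equiv-\cT_\fb(\Pi_h\Lambda^an,v,n)-\cT_\fb(\Pi_hv,\Lambda^an,n)\equiv-2\cT_\fb(\Pi_h\Lambda^av,n,n).
\]
Adding \eqref{E23} proves \eqref{quartic}. Finally, $|E_3|+|E_4|\ls\|U\|_{Z_\infty}\|U\|_{Y_2}^2$ by (i) and (ii), so $\cE_K\approx\|U\|_{Y_2}^2$.
\end{proof}

\subsection{Space-time estimates}

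Set $\delta:=a/10$. We fix a pair $(p,q)=(p_0,q_0)$ with $8\le q_0<\infty$ so large that
\bq\label{q0}
\frac{2p_0s}{q_0}\le\delta,\qquad \beta:=\frac{d-a}{p_0}\ge\frac12,\qquad \beta>a-\sigma(\vartheta+\delta).
\eq
This is possible because $\frac{d-a}2>\frac12$ and $\frac{d-a}2\ge a-\sigma\vartheta$. On a time interval $[0,T]$ we define
\[
\|f\|_S:=\sup_{q\ge q_0}\kappa_q^{-1}\|f\|_{L^pL^q},\qquad c_\la:=\min\{\la^\beta,\la^{-1-\sigma-\delta}\}.
\]
Our bootstrap assumption is
\bq\label{boot}
\|U_\la\|_{L^\infty L^2}\le\e_0\jb{\la}^{\delta-s}\quad\mbox{and}\quad \|U_\la\|_S\le\e_0c_\la\quad\mbox{for all }\la .
\eq

\begin{proposition}\label{disp}
Let $U\in L^\infty(0,T;H^s)$ solve \eqref{eqU} and satisfy \eqref{boot}, where $\e\le\e_0\ll1$. Then
\[
\|U_\la\|_S\le C(\e+\e_0^2)c_\la\quad\mbox{for all }\la,
\]
with $C$ independent of $T$.
\end{proposition}

\begin{proof}
We use the spaces
\[
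\sL:=L^{p_0}L^{q_0},\qquad \sH:=L^{q_0/2}L^{2q_0/(q_0-4)},
\]
and their H\"older products $\sL\sL=L^{p_0/2}L^{q_0/2}$ and $\sL\sH=L^{p_0'}L^{p_0}$. A product of two functions in $\sL$ and one in $\sH$ lies in $L^1L^2$. Put
\[
s_1:=s-2\delta,\qquad s_0:=s_1-2-\vartheta-\delta,\qquad w_\la:=\min\{\la^\sigma,\la^{-s_0}\}.
\]
The assumption on $m$ gives $s_0\ge\frac d2+1+\sigma-3\delta$, and hence
\bq\label{count}
\max\{\la^\beta,\la^{(d-a)/2}\}\jb{\la}^{-s_0}\ls c_\la .
\eq
The space $\sH$ interpolates between $L^\infty L^2$ and $\sL$, with weight $2p_0/q_0$ on the latter. From \eqref{q0}, \eqref{boot}, and \eqref{symN} we obtain
\bq\label{basic}
\|U_\la\|_\sL\ls\e_0c_\la,\quad \|U_\la\|_\sH\ls\e_0\jb{\la}^{-s_1},\quad \|\cN_\la\|_{\sL\sH}\ls\e_0^2\jb{\la}^{1-s_1},\quad \|\Lambda^{-a}\cN\|_{\sL\sL}\ls\e_0^2 .
\eq
The last bound uses the formula $\Lambda^{-a}\cN^\pm=-\Lambda^{-1}\nabla\cdot(hu)\mp\frac i2\Lambda^\sigma|u|^2$ and the boundedness of the Riesz transforms on $L^{q_0/2}$.

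Dividing each symbol of $N$ by $-i$ times the corresponding phase, we obtain a symmetric bilinear operator $B$ such that
\bq\label{nf}
LB(f,g)=-N(f,g)+B(Lf,g)+B(f,Lg).
\eq
By \eqref{symN} and Lemma \ref{phase}, its symbols are $\cO(\la\mu^{-a})$ when the inputs have frequencies $\mu\ls\la$ and $\la$ and the output has frequency $\la$. They are $\cO(\nu^\sigma)$ when both inputs have frequency $\nu$, whatever the output frequency.

Fix $\la$, and let $\mu_*$ be the largest dyadic number not exceeding $2^{-10}\min\{\la,\la^{-1/\sigma}\}$. Then
\bq\label{mustar}
\sum_{\mu\le\mu_*}\la\mu^\sigma\ls\min\{1,\la\}.
\eq

\medskip
\noindent$\diamond$ (Step 1: removing all but the lowest frequencies). Define
\[
B^\la(f,g):=P_\la B(f,g)-B(f_{\le\mu_*},g_\la)-B(f_\la,g_{\le\mu_*}),\qquad Q:=B^\la(U,U),\qquad V^{\mu_*}:=U_\la+Q .
\]
The spectrum of $V^{\mu_*}$ lies in $\{\la/3\le|\xi|\le3\la\}$. By \eqref{nf},
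\bq\label{Fstar}
LV^{\mu_*}=2N(U_{\le\mu_*},V^{\mu_*})+F^{\mu_*},\qquad F^{\mu_*}:=2B^\la(\cN,U)-2N(U_{\le\mu_*},Q).
\eq
We call a pair of dyadic inputs of $B^\la$ \emph{high-high} if both frequencies are at least $2^5\la$. They are then comparable, and $B^\la=P_\la B$. Every other contributing pair is \emph{low-high}: one frequency is $\mu\ls\la$ and the other is comparable to $\la$.

On low-high pairs, the symbols of $B^\la$ are $\cO(\la(\mu+\mu_*)^{-a})$. This is clear for $\mu\gtrsim\mu_*$. For smaller $\mu$, the operator $B^\la$ is a commutator with $P_\la$, which gains a factor $\mu/\la$ by \eqref{mvt}, and $\mu^\sigma\le\la\mu_*^{-a}$. We also have
\bq\label{Dla}
D_\la:=\la\sum_\mu(\mu+\mu_*)^{-a}c_\mu\ls\la^\sigma\jb{\la}^{a+\vartheta+\delta}.
\eq
Indeed, $\mu_*\approx\la$ if $\la\le1$. If $\la\ge1$, put $\beta'=\max\{0,a-\sigma(\vartheta+\delta)\}<\beta$ and use $(\mu+\mu_*)^{-a}\le\mu^{-\beta'}\mu_*^{-\sigma(\vartheta+\delta)}$.

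Lemma \ref{mult} (i) now gives
\bq\label{Q}
\begin{gathered}
\|Q\|_{L^\infty L^2}\ls\e_0^2\la\jb{\la}^{-s_1},\qquad \|Q\|_\sH\ls\e_0^2\jb{\la}^{1-s_1},\\
\|Q\|_{\sL\sH}\ls\e_0^2(1+D_\la)\jb{\la}^{-s_1},\qquad \|Q\|_S\ls\e_0^2(1+D_\la)\la^{d/2}\jb{\la}^{-s_1}\ls\e_0^2c_\la .
\end{gathered}
\eq
In the first line, the lower frequency is placed in $L^\infty L^\infty$, and $\sum_\mu\mu^{-a}\|U_\mu\|_{L^\infty L^\infty}\ls\e_0$ because $a<d/2$. In the second line, the two factors are placed in $\sL\times\sH$ and in $S\times L^\infty L^\infty$, respectively. There is one exception. For high-high pairs in the first and last bounds, we use $L^\infty L^2$ in place of $L^\infty L^\infty$ and apply Bernstein's inequality to the output, which produces the factor $\la^{d/2}$.

We turn to $F^{\mu_*}$ in $L^1L^2$. By \eqref{Q}, its second term is $\ls\e_0^3\la(1+D_\la)\jb{\la}^{-s_1}$. The low-high part of $B^\la(\cN,U)$ with $U$ at the lower frequency is $\ls\e_0^3D_\la\jb{\la}^{1-s_1}$. When $\cN$ has the lower frequency, we write $\cN=\Lambda^a(\Lambda^{-a}\cN)$. The symbol becomes $\cO(\la)$, so Lemma \ref{mult} (ii) and \eqref{basic} bound this part by $C\e_0^3\la\jb{\la}^{-s_1}$. Denoting by $G^\la$ the high-high part of $2B^\la(\cN,U)$, we conclude from \eqref{Dla} that
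\bq\label{F1}
\|F^{\mu_*}-G^\la\|_{L^1L^2}\ls\e_0^3w_\la .
\eq
For $\nu\approx\nu'$, Lemma \ref{mult} (ii) with $r_3=2$ gives $\|B(\cN_\nu,U_{\nu'})\|_{L^1L^2}\ls\e_0^3\nu^\sigma c_\nu\jb{\nu}^{1-s_1}$. Since $s_0\le s_1-1$, the almost orthogonality of the projections $P_\la$ yields
\bq\label{G}
\int_0^T\Big(\sum_\la\jb{\la}^{2s_0}\|G^\la(t)\|_{L^2}^2\Big)^{1/2}dt\ls\e_0^3\sum_\nu\nu^\sigma c_\nu\ls\e_0^3 .
\eq

\medskip
\noindent$\diamond$ (Step 2: removing the lowest frequencies one at a time). For $\mu\le\mu_*$ we define recursively
\[
V^{\mu/2}:=V^\mu+2B(U_\mu,V^\mu),\qquad F^\mu:=LV^\mu-2N(U_{\le\mu},V^\mu).
\]
These steps enlarge the spectrum by at most $4\mu_*$ in total, so all $V^\mu$ and $F^\mu$ have frequency $\la$. For any $f$ of frequency $\la$ and any $r\in[1,\infty]$,
\bq\label{Bmu}
\|B(U_\mu,f)\|_{L^r}\ls\la\mu^{-a}\|U_\mu\|_{L^\infty}\|f\|_{L^r}\ls\e_0\la\mu^\sigma\|f\|_{L^r},
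\eq
where we used $d\ge2$ and $\mu\le1$. By \eqref{mustar}, $V^\mu$ has a limit $V^0$ as $\mu\to0$. At each time, uniformly in $r\ge2$,
\bq\label{V}
\|V^\mu\|_{L^r}\approx\|V^{\mu_*}\|_{L^r},\qquad \|V^\mu-V^0\|_{L^r}\ls\e_0\la\mu^\sigma\|V^{\mu_*}\|_{L^r}.
\eq
The identity \eqref{nf} gives
\begin{align*}
F^{\mu/2}-F^\mu&=2B(U_\mu,F^\mu)+4\Big[B\big(U_\mu,N(U_{\le\mu},V^\mu)\big)-N\big(U_{\le\mu/2},B(U_\mu,V^\mu)\big)\Big]\\
&\quad+2B(\cN_\mu,V^\mu-V^0)+2B(\cN_\mu,V^0)\\
&=:\mathcal I_1^\mu+\mathcal I_2^\mu+\mathcal I_3^\mu+\mathcal I_4^\mu .
\end{align*}
Each term of $\mathcal I_2^\mu$ has two factors of frequency at most $\mu$, which we place in $\sL$. Since $2\beta-a\ge\sigma$,
\[
\|\mathcal I_2^\mu\|_{L^1L^2}\ls\e_0^2\la^2\mu^{2\beta-a}\|V^{\mu_*}\|_\sH\le\e_0^2\la^2\mu^\sigma\|V^{\mu_*}\|_\sH .
\]
By \eqref{V} and the last bound in \eqref{basic}, $\|\mathcal I_3^\mu\|_{L^1L^2}\ls\e_0^2\la^2\mu^\sigma\|V^{\mu_*}\|_\sH$ as well. The terms $\mathcal I_4^\mu$ are summed before they are estimated. Lemma \ref{mult} (ii) gives, uniformly in $\nu$,
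\[
\Big\|\sum_{\nu<\mu\le\mu_*}\mathcal I_4^\mu\Big\|_{L^1L^2}\ls\la\|\Lambda^{-a}\cN\|_{\sL\sL}\|V^0\|_\sH\ls\e_0^2\la\|V^{\mu_*}\|_\sH .
\]
By \eqref{basic} and \eqref{Q}, we have $\la\|V^{\mu_*}\|_\sH\ls\e_0w_\la$. We now sum over $\mu$, using \eqref{F1}, \eqref{mustar}, and \eqref{Bmu} for $\mathcal I_1^\mu$. The quantity $\mathcal M_\nu:=\max_{\nu\le\mu\le\mu_*}\|F^\mu-G^\la\|_{L^1L^2}$ then satisfies
\[
\mathcal M_\nu\ls\e_0^3w_\la+\e_0\min\{1,\la\}\big(\mathcal M_\nu+\|G^\la\|_{L^1L^2}\big).
\]
In view of \eqref{G} and the smallness of $\e_0$, this implies
\bq\label{F2}
\sup_{\mu\le\mu_*}\|F^\mu-G^\la\|_{L^1L^2}\ls\e_0^3w_\la,\qquad \sup_{\mu\le\mu_*}\|F^\mu\|_{L^1L^2}\ls\e_0^3\jb{\la}^{-s_0}.
\eq

\medskip
\noindent$\diamond$ (Step 3: conclusion). The difference $LV^\mu-F^\mu=2N(U_{\le\mu},V^\mu)$ tends to zero in $L^\infty L^2$ as $\mu\to0$. We apply Duhamel's formula and Lemma \ref{stri} to $V^\mu$, use \eqref{V}, and let $\mu\to0$. This gives
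\[
\|V^{\mu_*}\|_S\ls\max\{\la^\beta,\la^{(d-a)/2}\}\Big(\|V^{\mu_*}(0)\|_{L^2}+\e_0^3\jb{\la}^{-s_0}\Big)\ls(\e+\e_0^2)c_\la,
\]
by \eqref{Q} and \eqref{count}. Since $U_\la=V^{\mu_*}-Q$, the last bound in \eqref{Q} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We may assume $\e>0$. Let $\e_0=C_1\e$, where $C_1$ is a large constant and $\e_1$ is small depending on $C_1$. The best constant in \eqref{boot} is a continuous function of $T$, and it is $\ls\e$ at $T=0$. For the first bound this follows from $U\in\cC([0,T];H^{s-\delta})$. For the second, Bernstein's inequality shows that the $S$ norm of $U_\la$ over an interval of length $\tau\le1$ is $\ls\tau^{1/p_0}c_\la\|U\|_{L^\infty H^s}$.

Suppose that \eqref{boot} holds on $[0,T]$. Proposition \ref{disp} improves the second bound by a factor $\frac12$. To improve the first, we note that
\bq\label{Zq}
\|U\|_{L^\infty Z_\infty}\ls\e_0,\qquad \|U\|_{L^pZ_q}\ls\kappa_q\e_0\quad(q\ge q_0),\qquad \sum_{K\ge1}\cE_K(0)\le C_0\e^2,
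\eq
for some $C_0\ge1$. In particular Proposition \ref{energy} applies, and $\rho\ge\frac12$.

\medskip
\noindent$\diamond$ (Case A: $d\ge3$). We take $q=\infty$ in \eqref{quartic} and \eqref{Zq}. Gr\"onwall's lemma gives
\bq\label{EA}
\cE_K(t)\le2\cE_K(0).
\eq

\medskip
\noindent$\diamond$ (Case B: $d=2$). We choose
\[
q:=q_0+\log K,\qquad \theta:=p_0/q .
\]
By H\"older's inequality and \eqref{weights},
\[
\|U\|_{Y_p}\le\|U\|_{Y_2}^{1-\theta}\|U\|_{Y_{q_0}}^\theta\le K^{s\theta}\|U\|_{Y_2}^{1-\theta}\|U\|_{Z_{q_0}}^\theta,
\]
and $K^{s\theta}\le e^{sp_0}$ by the choice of $q$. Thus \eqref{quartic} implies
\[
\frac d{dt}\cE_K^\theta\le C\theta\|U\|_{Z_q}^2\|U\|_{Z_{q_0}}^{2\theta}.
\]
Since $\frac2p+\frac{2\theta}{p_0}=1$, we can integrate by means of H\"older's inequality and \eqref{Zq}. The factor $\theta$ cancels $\kappa_q^2=q$, and we obtain
\[
\cE_K(t)^\theta\le(C_0\e^2)^\theta+C\theta q\,\e_0^{2+2\theta}\le(C_0\e^2)^\theta(1+C_2\e^2),
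\]
where $C_2$ depends on $C_1$ but not on $K$ or $T$. Raising this to the power $q/p_0$ gives, for small $\e$,
\bq\label{EB}
\cE_K(t)\le2C_0\e^2K^{C_2\e^2}.
\eq

We also need a bound at the top regularity. Let now $q=q_0+\log(1+t)$. Since $2/q\le\delta/2$, Bernstein's inequality and \eqref{boot} give $\|U\|_{L^pZ_\infty}\ls\sqrt q\,\e_0$. Hence
\[
\int_0^t\|U\|_{Z_\infty}^2\,d\tau\ls t^{2/q}q\,\e_0^2\ls\e_0^2\log(2+t),
\]
and \eqref{quartic} with the exponents $(2,\infty)$ yields
\bq\label{EC}
\cE_K(t)\le2(1+t)^{C\e_0^2}\cE_K(0).
\eq

\medskip
In both cases, $\jb{\la}^{2s}\|U_\la\|_{L^2}^2\ls\cE_K$ for $K=\max\{1,\la\}$. So \eqref{EA} or \eqref{EB} improves the first bound in \eqref{boot} by a factor $\frac12$, provided that $C_1$ is large and $C_2\e^2\le2\delta$. Therefore \eqref{boot} holds as long as the solution exists.

Summing \eqref{EA} or \eqref{EC} over $K$ gives the stated bounds in $X^m$, and the solution is global by Theorem \ref{local}. The same inequalities show that the high-frequency tails of $U$ are uniformly small in $H^s$ on bounded time intervals. Hence $(h,u)\in\cC(\R_+;X^m)$. Finally, if $d=2$ and $C_2\e^2\le m-m'\le1$, then \eqref{EB} gives
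\[
\|(h,u)(t)\|_{X^{m'}}^2\ls\sum_{K\ge1}K^{-2(m-m')}\cE_K(t)\ls\frac{\e^2}{m-m'} .
\]
This proves Theorem \ref{thm1}. \qed

\section{Large-time behavior of solutions}\label{sec4}

In this section we prove Theorem \ref{thm2}. All estimates of Section \ref{sec3} now hold on $\R_+$. Let $\mathcal U(t)=\operatorname{diag}(e^{-it\Lambda^a},e^{it\Lambda^a})$ be the linear flow.

\medskip
\noindent$\diamond$ (Uniform decay). For each $\mu$, the function $t\mapsto\|U_\mu(t)\|_{L^\infty}$ belongs to $L^{p_0}(\R_+)$, by \eqref{boot} and Bernstein's inequality. It is Lipschitz by \eqref{eqU}, so it tends to zero. It is also bounded by $C\mu^{d/2}\jb{\mu}^{\delta-s}$. By dominated convergence,
\bq\label{decay}
\sum_\mu\big(\mu^{-a}+\jb{\mu}^{1+\sigma}\big)\|U_\mu(t)\|_{L^\infty}\to0\quad\mbox{as }t\to\infty .
\eq
In particular $\|(h,u)(t)\|_{W^{1,\infty}}\to0$.

\medskip
\noindent$\diamond$ (Scattering at a fixed frequency). Fix $\la$ and use the notation of the proof of Proposition \ref{disp}. Applying Duhamel's formula to $V^\mu$ and letting $\mu\to0$, we see that the total variation of $t\mapsto\mathcal U(-t)V^0(t)$ in $L^2$ is at most $\sup_\mu\|F^\mu\|_{L^1L^2}$. This is finite by \eqref{F2}, so $\mathcal U(-t)V^0(t)$ converges in $L^2$. Next,
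\[
V^0-U_\la=Q+2\sum_{\mu\le\mu_*}B(U_\mu,V^\mu).
\]
By Lemma \ref{mult} (i), the $L^2$ norm of the right-hand side is at most a constant depending on $\la$ times the sum in \eqref{decay}. Hence $\mathcal U(-t)U_\la(t)$ converges in $L^2$.

\medskip
\noindent$\diamond$ (Summation over frequencies). It remains to prove that
\bq\label{tight}
\sum_\la\jb{\la}^{2(m'+\sigma)}\sup_{t\ge0}\|U_\la(t)\|_{L^2}^2<\infty .
\eq
For $\la\ge1$ this follows from \eqref{EA} or \eqref{EB}. For $\la\le1$, Duhamel's formula together with \eqref{Q}, \eqref{V}, and \eqref{F2} gives
\[
\sup_{t\ge0}\|U_\la(t)\|_{L^2}\ls\|U_\la(0)\|_{L^2}+\la^\sigma+\|G^\la\|_{L^1L^2}.
\]
The right-hand side is square summable over $\la\le1$, by \eqref{G} and Minkowski's inequality. This proves \eqref{tight}.

It follows that $\mathcal U(-t)U(t)$ converges in $H^{m'+\sigma}$ to some $U_\infty$. The pair $(h_+,u_+)$ corresponding to $\mathcal U(t)U_\infty$ has the required properties. \qed

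\section{Finite-time singularity formation}\label{sec5}

In this section $a<\frac13$ and $\gamma\ge0$. Fix $b>\frac32$ with $2ab<1$. Then fix $0<\eta<\frac1{8d}$ so small that, with $b_0:=(1+4d\eta)/(1-\eta)$,
\bq\label{eta}
2ab+b_0\le2,\qquad (1-\eta)b\ge1+\eta,\qquad (1-\eta)(2b+1)\ge4+2\eta .
\eq
We take $\psi(x)=\exp(-\frac12x\cdot\mathsf Dx)$ with $\mathsf D=\operatorname{diag}(1,\eta,\dots,\eta)$. Since $\nabla^2\psi=\psi(\mathsf Dx\otimes\mathsf Dx-\mathsf D)$, we have
\bq\label{hess}
-\mathsf D\le\nabla^2\psi\le I,\qquad \nabla^2\psi(0)=-\mathsf D .
\eq
We call a solution \emph{analytic on} $[0,T]$ if $e^{c\Lambda}U\in\cC([0,T];L^2)$ for some $c>0$.

\subsection{A priori estimates}

Let $\zeta=1/M_0$. In this subsection we replace $(\rho,u)(x,t)$ by $(\rho,\zeta u)(x,\zeta t)$. With $D_t=\pa_t+u\cdot\nabla$, the problem becomes
\[
D_t\rho=-\rho\nabla\cdot u,\qquad D_tu=-\zeta\gamma u-\zeta^2\nabla\Lambda^{-2\sigma}h,\qquad (\rho,u)|_{t=0}=(1,\nabla\psi).
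\]
The symmetric matrix $\nabla u$ satisfies
\bq\label{ric}
D_t\nabla u=-(\nabla u)^2+\cF,\qquad \cF:=-\zeta\gamma\nabla u-\zeta^2\nabla^2\Lambda^{-2\sigma}h .
\eq
Let $\ell_1\le\dots\le\ell_d$ be its eigenvalues, and put $\Theta(t):=\sup_x(-\ell_1)$. Then $\Theta(0)=1$ by \eqref{hess}. Matrices are measured in the operator norm.

All suprema below are taken over $x$ and over unit vectors. They are Lipschitz in time, and at almost every time their derivative equals the material derivative at a maximizer. Differential inequalities are understood in this sense.

\begin{lemma}\label{eig}
Suppose that the solution is analytic on $[0,T]$ and that
\bq\label{force}
\|\cF\|_{L^\infty}\le\eta\Theta^2\quad\mbox{on }[0,T].
\eq
Then on $[0,T]$ we have $|\Theta'-\Theta^2|\le\eta\Theta^2$ and
\[
\ell_d\le1+2\eta(\Theta-1),\qquad \|\nabla u\|_{L^\infty}=\Theta,\qquad -\nabla\cdot u\le(1+4d\eta)\Theta,\qquad \rho\le\Theta^{b_0}.
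\]
\end{lemma}

\begin{proof}
Evaluating \eqref{ric} at a maximizer of $-\pa_eu\cdot e$ gives the inequality for $\Theta'$. In particular $\Theta\ge1$ is increasing. By \eqref{ric} and Weyl's inequality, $|D_t\ell_j+\ell_j^2|\le\eta\Theta^2$ for every $j$. Thus $D_t\ell_d\le2\eta\Theta'$, which gives the bound on $\ell_d$ and shows that $\|\nabla u\|_{L^\infty}=\Theta$.

Next, $w=-\ell_2$ satisfies $D_tw\le w^2+\eta\Theta^2$, and $w\le\eta$ initially. The function $4\eta\Theta$ is a supersolution, because $4\eta(1-\eta)\ge16\eta^2+\eta$. Hence $-\ell_2\le4\eta\Theta$, and the bound on $\nabla\cdot u$ follows. Finally, $D_t\log\rho\le(1+4d\eta)\Theta\le b_0\Theta'/\Theta$.
\end{proof}

We now estimate the higher derivatives. Set
\[
f_k:=\sup_{|e_j|=1}\|\pa_{e_1}\cdots\pa_{e_k}\rho\|_{L^\infty},\qquad g_k:=\sup_{|e_j|=1}\|\pa_{e_0}\cdots\pa_{e_k}u\|_{L^\infty},
\]
so that $g_0=\Theta$.

\begin{lemma}\label{ana}
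There are $r_0,\zeta_0\in(0,1)$, independent of $T$, with the following property. If $\zeta\le\zeta_0$, then under the assumptions of Lemma \ref{eig}, with $r:=r_0\Theta^{-b}$,
\[
f_k\le k!\,r^{-k}\Theta^{b_0},\qquad g_k\le k!\,r^{-k}\Theta\quad(k\ge0),\qquad \|\cF\|_{L^\infty}\le\frac\eta2\Theta^2 .
\]
\end{lemma}

\begin{proof}
The operator $\nabla^2\Lambda^{-2\sigma}$ has order $2a\in(0,1)$. A dyadic decomposition therefore gives
\bq\label{interp}
\|\nabla^2\Lambda^{-2\sigma}f\|_{L^\infty}\ls\|f\|_{L^\infty}^{1-2a}\|\nabla f\|_{L^\infty}^{2a}.
\eq
By Leibniz's rule, Lemma \ref{eig}, and \eqref{interp}, we have for $k\ge1$
\bq\label{fg}
\begin{aligned}
f_k'&\le(k+1+4d\eta)\Theta f_k+\sum_{i=1}^k\Big[\binom k{i+1}+d\binom ki\Big]g_if_{k-i},\\
g_k'&\le(k+2)\Theta g_k+\sum_{i=1}^{k-1}\binom{k+1}{i+1}g_ig_{k-i}+C\zeta^2f_k^{1-2a}f_{k+1}^{2a}.
\end{aligned}
\eq
Here and below, constants do not depend on $k$.

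\medskip
\noindent$\diamond$ (A one-sided bound). The inequality for $g_1$ in \eqref{fg} is too weak for our purpose. We use instead
\[
g_*:=\sup_{x\in\R^d,\,|e|=1}\pa_e^3u\cdot e\ge0 .
\]
On each line parallel to $e$, the function $\pa_eu\cdot e$ is bounded by $\Theta$, and its second derivative is at most $g_*$. Taylor's formula gives $|\pa_e^2u\cdot e|^2\le4\Theta g_*$. Since $u$ is a gradient, the tensors $\nabla^2u$ and $\nabla^3u$ are fully symmetric. By polarization,
\bq\label{landau}
g_1\le C\sqrt{\Theta g_*}.
\eq
The same symmetry gives
\[
D_t(\pa_e^3u\cdot e)=-4\pa_eu\cdot\pa_e^3u-3|\pa_e^2u|^2-\zeta\gamma\,\pa_e^3u\cdot e-\zeta^2\pa_e^4\Lambda^{-2\sigma}h .
\]
At a maximizer, the Lagrange multiplier rule in $e$ shows that $\pa_e^3u=g_*e$. The second and third terms have a favorable sign, and we obtain
\bq\label{gstar}
g_*'\le4\Theta g_*+C\zeta^2f_2^{1-2a}f_3^{2a}.
\eq

\medskip
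\noindent$\diamond$ (Normalization). By analyticity, $f_k+g_k\le C_T^{k+1}k!$ on $[0,T]$ for some $C_T\ge1$. To keep $C_T$ out of the final bounds, we introduce the weights
\[
\phi_k:=\min\{1,(2C_T)^{J-k}\},
\]
where $J\ge3$ is an integer. They satisfy $\phi_k\le\phi_i\phi_{k-i}$. Since $2a<1$, for all large $J$ we also have $((k+1)\phi_k/\phi_{k+1})^{2a}\le k+1$ for every $k$. Define
\[
\tilde f_k:=\frac{\phi_kr^kf_k}{k!\,\Theta^{b_0}},\qquad \tilde g_k:=\frac{\phi_kr^kg_k}{k!\,\Theta},\qquad \tilde g_*:=\frac{r^2g_*}\Theta .
\]
The sequences $\tilde f_k$ and $\tilde g_k$ decay geometrically, uniformly on $[0,T]$. Hence $\sup_k(k+1)^2\tilde f_k$ and $\sup_k(k+1)^2\tilde g_k$, taken over any set of indices, are continuous in time.

Put $\zeta_1:=\zeta^2r_0^{-2a}$. By \eqref{eta}, we have $\zeta^2r^{-2a}\Theta^{b_0-2}\le\zeta_1$, and $(1-\eta)(bk+1)\ge k+2+\eta k$ for $k\ge2$. Since $\Theta'\ge(1-\eta)\Theta^2$, the inequalities \eqref{fg} and \eqref{gstar} become
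\bq\label{norm}
\begin{aligned}
\Theta^{-1}\tilde f_k'&\le-\eta k\tilde f_k+(k+d)\sum_{i=1}^k\tilde g_i\tilde f_{k-i}&&(k\ge1),\\
\Theta^{-1}\tilde g_k'&\le-\eta k\tilde g_k+(k+1)\sum_{i=1}^{k-1}\tilde g_i\tilde g_{k-i}+C\zeta_1(k+1)\tilde f_k^{1-2a}\tilde f_{k+1}^{2a}&&(k\ge2),\\
\Theta^{-1}\tilde g_*'&\le-2\eta\tilde g_*+C\zeta_1\tilde f_2^{1-2a}\tilde f_3^{2a}.
\end{aligned}
\eq

\medskip
\noindent$\diamond$ (Barriers). For a small $\tau>0$, we claim that on $[0,T]$
\bq\label{bar}
\tilde f_k\le(k+1)^{-2}\quad(k\ge1),\qquad \tilde g_k\le\tau(k+1)^{-2}\quad(k\ge2),\qquad \tilde g_*\le\tau^3 .
\eq
Initially $f_k=0$ for $k\ge1$ and $g_k\le C^{k+1}k!$. So \eqref{bar} holds at $t=0$ with an extra factor $\frac12$, if $r_0$ is small depending on $\tau$.

As long as \eqref{bar} holds, \eqref{landau} gives $\tilde g_1\le C\tau^{3/2}\le\tau/4$, and Lemma \ref{eig} gives $\tilde f_0\le1$. We use $\sum_{i=0}^k(i+1)^{-2}(k-i+1)^{-2}\ls(k+1)^{-2}$. The source terms in \eqref{norm} are then bounded by
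\[
C\tau k(k+1)^{-2},\qquad C(\tau^2+\zeta_1)k(k+1)^{-2},\qquad C\zeta_1,
\]
respectively. We choose $\tau\ll\eta$, then $r_0$, and then $\zeta_0$ so that $\zeta_1\ll\eta\tau^3$. With these choices, \eqref{norm} preserves the bounds \eqref{bar} with the extra factor $\frac12$. The claim follows by continuity.

None of the choices depends on $T$ or $J$. Letting $J\to\infty$ gives the bounds on $f_k$ and $g_k$. Finally, $\|h\|_{L^\infty}\le f_0$, so \eqref{interp} yields $\|\cF\|_{L^\infty}\le(\zeta\gamma+C\zeta_1)\Theta^2$. This is at most $\frac\eta2\Theta^2$ if $\zeta_0$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

For $0<c\le1$, let $\mathcal G_c$ be the Banach algebra with norm $\|e^{c\Lambda}f\|_{H^d}$. Consider \eqref{eqU} with the damping term added. Its vector field is Lipschitz on bounded sets from $\mathcal G_c$ to $\mathcal G_{c'}$, with constant $C/(c-c')$ for $c'<c$. By the abstract Cauchy--Kovalevskaya theorem \cite{Nis}, data in $\mathcal G_c$ give a solution in $\cC([0,t_1];\mathcal G_{c/2})$, where $t_1>0$ depends only on $c$ and on the norm of the data. By uniqueness, this is the solution of Theorem \ref{local}.

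Let $M_0\ge1/\zeta_0$, and let $T_a>0$ be the supremum of the times up to which the rescaled solution exists and is analytic. At $t=0$ we have $\|\cF\|_{L^\infty}\le\eta/2$. By Lemma \ref{ana} and continuity, \eqref{force} holds on $[0,T_a)$. Then $\Theta'\ge(1-\eta)\Theta^2$, so $T_a\le(1-\eta)^{-1}$.

We claim that $\Theta(t)\to\infty$ as $t\to T_a$. Suppose instead that $\Theta$ is bounded, and return to the original variables. Then $\rho$ is bounded from below. Since the energy $\int\rho|u|^2\,dx+\|n\|_{L^2}^2$ does not increase, $U$ is bounded in $L^2$. By Lemma \ref{ana} and Bernstein's inequality, $\|U_\nu\|_{L^\infty}\le Ce^{-c\nu}$ for $\nu\ge1$, uniformly in time. Interpolating, we get
\[
\|U_\nu\|_{L^4}\le C\min\{\nu^{d/4},e^{-c\nu/2}\}.
\]
Hence the quadratic term $\cN$ is bounded in $\mathcal G_{c'}$ for some $c'>0$. The damped linear flow is a contraction at each frequency, so Duhamel's formula shows that $U$ is bounded in $\mathcal G_{c'}$ too. The solution then extends analytically past $T_a$, which is a contradiction.

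Thus $T_a$ is the maximal existence time of the rescaled solution. Integrating $|(1/\Theta)'+1|\le\eta$ from $t$ to $T_a$ gives
\[
\|\nabla u(t)\|_{L^\infty}=\Theta(t)\approx(T_a-t)^{-1}.
\]

It remains to consider the density. Fix $t<T_a$ and a particle path on which $z:=-\ell_1/\Theta$ equals $1$ at time $t$. Wherever $z\ge0$, we have
\[
z'\le\Theta\big(z^2+\eta-(1-\eta)z\big),
\]
and the right-hand side is negative near $z=\frac12$. Therefore $z\ge\frac12$ on $[0,t]$. Along this path, Lemma \ref{eig} gives
\[
D_t\log\rho=-\nabla\cdot u\ge\frac\Theta2-d(1+2\eta\Theta)\ge\frac\Theta4-d .
\]
Since $\int_0^{T_a}\Theta\,dt=\infty$, we conclude that $\|\rho(t)\|_{L^\infty}\to\infty$. Undoing the scaling proves the theorem with $T_*=\zeta T_a$. \qed

\appendix

\section{Proof of Lemma \ref{tech}}\label{app}

All estimates are made on dyadic blocks by Lemma \ref{mult} (i), so the constants do not depend on the Lebesgue exponents.

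\medskip
(i) The first two factors have comparable frequencies. We apply Lemma \ref{mult} (i), use the Cauchy--Schwarz inequality in these frequencies, and sum over the frequency of $g$.

\medskip
(ii) The function $\Pi_{w_\nu}f_\la$ has frequency $\la$, vanishes unless $\nu\ls\la$, and satisfies H\"older's inequality. This gives the first bound. For the second, let $\la$ be the larger input frequency. By \eqref{symN}, the sum over the output frequencies $\nu$ costs $\sum_{\nu\ls\la}\jb{\nu}^\sigma\nu^a\la^\sigma\ls\jb{\la}^{1+\sigma}$.

\medskip
(iii) Consider first input frequencies $\eta,\xi$ with $|\eta|\le2^{-20}|\xi|$. There the paraproducts are ordinary products. The corresponding part of $\widehat{\cN^\pm}(\xi+\eta)$ is
\[
-i\frac{|\xi|^\sigma(\xi+\eta)}{|\xi+\eta|^\sigma}\cdot\hat u(\eta)\hat n(\xi)
+\frac{(\xi+\eta)\cdot\xi}{|\xi+\eta|^\sigma|\xi|}\hat h(\eta)\hat v(\xi)
\pm|\xi+\eta|\frac{\xi}{|\xi|}\cdot\hat u(\eta)\hat v(\xi).
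\]
Replacing $\xi+\eta$ by $\xi$ gives exactly the symbol of $-\Pi_u\cdot\nabla U^\pm+\Pi_h\Lambda^av$. Since $\hat h(\eta)=|\eta|^\sigma\hat n(\eta)$, the error is a bilinear expression in $U$ with symbols $\cO(|\eta|)$, by \eqref{mvt}. Its $Y_2$ norm is $\ls\|U\|_{Z^1_q}\|U\|_{Y_p}$.

When the inputs have comparable frequencies $\la\approx\la'$ and the output has frequency $\nu$, the symbols of $\cR^\pm$ are $\cO(\nu^a\la^\sigma)$. Indeed, the paraproducts contribute only if $\nu\approx\la$. Since $A$ is increasing, the $Y_2$ norm of this part is bounded by
\[
\sum_{\la\approx\la'}\sum_{\nu\ls\la}A(\nu)^{1/2}\nu^a\la^\sigma\|U_\la\|_{L^q}\|U_{\la'}\|_{L^p}\ls\|U\|_{Z^1_q}\|U\|_{Y_p}.
\]

\medskip
(iv) Consider the blocks $u_\mu$, $h_\nu$, $f_\la$. The output has frequency $\la$. If $\max\{\mu,\nu\}\ge2^{-20}\la$, we estimate the two terms of the commutator separately, using $\la\ls\jb{\mu}\jb{\nu}$. Otherwise the paraproducts are products, and the commutator equals $(u_\mu\cdot\nabla h_\nu)f_\la$. In both cases its $L^2$ norm is $\ls\jb{\mu}\jb{\nu}\|u_\mu\|_{L^q}\|h_\nu\|_{L^\infty}\|f_\la\|_{L^p}$, and we sum over the blocks.

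\medskip
(v) Consider blocks where $f_1,f_2$ have frequency $\la$, $g$ has frequency $\mu\ls\la$, and $w$ has frequency $\nu\ls\la$. No other blocks contribute. It suffices to bound the differences by
\bq\label{block}
CA(\la)\jb{\mu}^{1+\sigma}\jb{\nu}\|f_1\|_{L^p}\|f_2\|_{L^p}\|w\|_{L^q}\|g\|_{L^q}.
\eq
If $\max\{\mu,\nu\}\ge2^{-20}\la$, then $\jb{\la}\ls\jb{\mu}\jb{\nu}$, and each expression is separately bounded by \eqref{block}.

Otherwise the paraproducts are products. Let $\xi,\zeta,\eta$ be the frequencies of $f_1,w,g$, and regard $\fm$ as a function of $(\xi_1,\xi_3)$. The three expressions have the symbols
\[
\fm(\xi+\zeta,\eta)\ell(\xi),\qquad \fm(\xi,\eta)\ell(\xi+\zeta+\eta),\qquad \fm(\xi+\zeta,\eta)\ell(\xi+\zeta+\eta).
\]
Let $k\in\{a,1\}$ be the order of $\ell$. By the mean value theorem, each symbol differs from $\fm(\xi,\eta)\ell(\xi)$ by at most
\[
CA(\la)\jb{\mu}^\sigma\la^{k-1}\max\{\mu,\nu\}\ls A(\la)\jb{\mu}^{1+\sigma}\jb{\nu}.
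\]
The same bound holds after applying any number of the operators $\la\pa_\xi$, $\nu\pa_\zeta$, $\mu\pa_\eta$. As in the proof of Lemma \ref{mult} (i), the localized differences have integrable kernels of this size. H\"older's inequality then gives \eqref{block}. \qed

\end{document}
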